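\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptionA}{Assumption A}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\P{{\mathcal P}}
\def\C{{\mathcal C}}
\def\F{{\mathcal F}}
\def\V{{\mathcal V}}
\def\X{{\mathcal X}}
\def\M{{\mathcal M}}
\def\LL{{\mathcal L}}
\def\SC{{\mathcal S}}
\def\RC{{\mathcal R}}
\newcommand{\st}[1]{^{[#1]}}

\title[Mean field games with common noise by separation]{Mean field games with common noise:\\ existence by convex separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Carmona, Delarue and Lacker on the existence of weak solutions to mean field games with common noise. It uses no topological fixed point theorem, no discretization of the common noise, and no truncation of the coefficients. The equilibrium conditions are written as linear inequalities on a convex set of laws, and these are shown to have a common solution by separating two convex sets in finite dimension.
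\end{abstract}

\maketitle

\section{Introduction}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} as tractable substitutes for games with many small, interchangeable players. If all players are exposed to a common Wiener process $B$, the distribution of the population remains random in the limit. A representative player with private noise $W$ then faces a random flow of measures $(\mu_t)_{t\in[0,T]}$, and an equilibrium must meet two requirements:
\begin{enumerate}
\item The control $\alpha$ maximizes $\E[\int_0^Tf(t,X_t,\mu_t,\alpha_t)dt+g(X_T,\mu_T)]$, where
\[
dX_t=b(t,X_t,\mu_t,\alpha_t)dt+\sigma(t,X_t,\mu_t)dW_t+\sigma_0(t,X_t,\mu_t)dB_t.
\]
\item The measure $\mu_t$ is the conditional law of $X_t$ given the common randomness.
\end{enumerate}
Carmona, Delarue and Lacker \cite[Theorem 3.2]{CDL} proved that this problem has a \emph{weak} solution when the data are merely continuous in the measure. In a weak solution the controls are relaxed, and the common randomness is the pair $(B,\mu)$. Our purpose is to give a simpler proof of their theorem.

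The obstacle to a direct fixed point argument is that conditional laws behave badly under weak convergence. The proof in \cite{CDL} therefore replaces $B$, in the conditioning, by a variable with finitely many values. It solves the resulting game with the theorems of Berge and Kakutani--Fan--Glicksberg and then refines the discretization. A second approximation by games removes a boundedness assumption on the data. Optimality has to be carried through both limits.

We solve no approximate game and never construct a best response. Call a \emph{rule} a continuous, non-anticipating way of drawing a bounded control from the observation of $(X_0,B,W,\mu)$. Let $P$ be a joint law of all the processes which satisfies the consistency requirement. Let $G(P,\kappa)$ be the amount that one player loses by switching to the rule $\kappa$ while the population keeps its behavior. The proof rests on three observations.
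\begin{enumerate}
\item[(a)] $P$ is a weak solution as soon as $G(P,\kappa)\ge0$ for every rule $\kappa$.
\item[(b)] The consistent laws form a convex set, because $\mu$ is one of the conditioning variables. The rules form a convex set too, and $G$ is affine in each argument.
\item[(c)] For each rule $\kappa$ there is a consistent $P$ with $G(P,\kappa)=0$: let the whole population follow $\kappa$. This is a forward equation, which involves no optimization.
\end{enumerate}
Thanks to (b), a separating hyperplane in $\R^n$ and compactness exchange the quantifiers in (c), and (a) finishes the proof. The other tools are basic It\^o calculus and standard facts on weak convergence. No result of \cite{CDL} is used. One hypothesis of \cite{CDL}, which ties the growth of the volatilities to the Wasserstein exponent, turns out to be unnecessary.

To our knowledge, the other existence proofs of comparable generality follow the plan of \cite{CDL}, with a discretized common noise and a fixed point theorem; see \cite[Chapter 3]{CD}, \cite{BT} and \cite{CSS}. Discretization has been avoided when the common noise can be removed by a translation \cite{LW,Dj}, when the conditioning is only on the current value of a common state \cite{TW}, and when the common noise is one fixed rough path \cite{BHYY}. Those results do not cover the present theorem.

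The exchange of quantifiers is the device by which Hart and Schmeidler \cite{HS} and Nau and McCardle \cite{NM} construct correlated equilibria. The closest earlier work is that of Campi, Cannerozzi and Fischer \cite{CCF}. They apply a minimax theorem in this way to obtain \emph{coarse correlated} solutions of mean field games without common noise; see also \cite{CCT}, and \cite[Remark 4.2]{CF} for a comparison of correlated and weak solutions. A deviating player in \cite{CCF} does not observe $\mu$, so the equilibrium notion is weaker. Our contribution is to show that the method still works when deviations observe the past of $\mu$, and that it then produces the weak solutions of \cite{CDL}. For (c) we use a time delay, as in Tonelli's proof of Peano's theorem; a related weak existence result for conditional McKean--Vlasov equations is in \cite{HSS}. Three ideas come from \cite{CDL} and its erratum \cite{CDLe}: deducing compatibility from consistency, bounding moments by comparison with a bounded control, and testing optimality against continuous controls only (on which see also \cite{BL}). We prove them in the forms we need.

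Section \ref{se:weak} states the theorem and transfers the problem to a canonical space. Section \ref{se:existence} contains the proof. Two routine lemmas on the state equation are proved in Appendix \ref{ap:state}.

\section{Weak MFG solutions}\label{se:weak}

\subsection{Notation and standing assumption}
Fix $T>0$, and write $\C^k=C([0,T];\R^k)$ and $\|x\|_t=\sup_{s\le t}|x_s|$. For a complete separable metric space $(E,\ell)$, the set $\P(E)$ of Borel probability measures carries the weak topology. The set $\P^p(E)$ of those with a finite moment of order $p$ carries the $p$-Wasserstein metric. Convergence in $\P^p(E)$ is equivalent to weak convergence together with uniform integrability of $\ell(\cdot,e_0)^p$, for a fixed $e_0\in E$ \cite[Theorem 7.12]{Vi}. In particular, a tight set with bounded moments of some order $p'>p$ is relatively compact in $\P^p(E)$. Product spaces carry the sum metric. For $\nu\in\P^p(\R^d)$ put $|\nu|_p=(\int|z|^p\nu(dz))^{1/p}$.

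The data are an initial law $\lambda$, a control set $A$, and functions $b$, $f$ of $(t,x,\nu,a)$, $\sigma$, $\sigma_0$ of $(t,x,\nu)$, and $g$ of $(x,\nu)$, where $(t,x,\nu,a)\in[0,T]\times\R^d\times\P^p(\R^d)\times A$. The functions $b$, $\sigma$, $\sigma_0$ take values in $\R^d$, $\R^{d\times m}$, $\R^{d\times m_0}$, and $f$, $g$ are real-valued.

\begin{assumptionA} The following conditions are in force throughout.
\begin{enumerate}
\item[(A.1)] $p'>p\ge1$, $\lambda\in\P^{p'}(\R^d)$, and $A$ is a nonempty closed set in a Euclidean space.\footnote{We use only that closed bounded subsets of $A$ are compact. A parenthesis in \cite{CDL} mentions closed $\sigma$-compact subsets of Banach spaces, and it needs some such proviso. Indeed, if $A=\{e_k\}$ is an orthonormal sequence, $f=-1/k$ at $e_k$, and $b,\sigma,\sigma_0,g$ vanish, then no control is optimal.}
\item[(A.2)] The five functions are Borel, and for fixed $t$ they are continuous in the remaining variables.
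\item[(A.3)] $b,\sigma,\sigma_0$ are Lipschitz in $x$, uniformly in the other variables, and for some $c_1>0$,
\[
|b|\le c_1(1+|x|+|\nu|_p+|a|),\qquad |\sigma|+|\sigma_0|\le c_1(1+|x|+|\nu|_p).
\]
\item[(A.4)] For some $c_2,c_3>0$ we have $|g|\le c_2(1+|x|^p+|\nu|_p^p)$ and
\[
-c_2(1+|x|^p+|\nu|_p^p+|a|^{p'})\le f\le c_2(1+|x|^p+|\nu|_p^p)-c_3|a|^{p'}.
\]
\end{enumerate}
\end{assumptionA}

Assumption A of \cite{CDL} implies this one. It differs only in requiring the stronger bound $|\sigma|^2+|\sigma_0|^2\le c_1(1+|x|^{p_\sigma}+|\nu|_p^{p_\sigma})$ for some $0\le p_\sigma\le p\wedge2$.

\subsection{Relaxed controls and stopped paths}\label{subse:relaxed}
Let $\V$ be the set of measures $q$ on $[0,T]\times A$ with Lebesgue first marginal and $|q|_p<\infty$, where $|q|_\gamma=(\int|a|^\gamma q(dt,da))^{1/\gamma}$. The map $q\mapsto q/T$ identifies $\V$ with a closed subset of $\P^p([0,T]\times A)$, and the sets $\{|q|_{p'}\le R\}$ are compact. Fix $a_0\in A$. For $r\ge|a_0|$, let $A_r=\{a\in A:|a|\le r\}$, and let $\V_r$ consist of the $q\in\V$ concentrated on $[0,T]\times A_r$.

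Define $q_t$ to be the limit in $\P(A)$ of $k\,q((t-1/k,t]\times\cdot)$ as $k\to\infty$, or $\delta_{a_0}$ if there is no limit. By Lebesgue's differentiation theorem $q=dt\,q_t(da)$. The map $(t,q)\mapsto q_t$ is Borel, and $q_t$ depends only on the restriction of $q$ to $[0,t]\times A$. In this way we pass between $\V$-valued variables and $\P(A)$-valued processes.

The trajectory of a player and the inputs of her control problem belong respectively to
\[
\X=\C^m\times\V\times\C^d,\qquad \SC=\R^d\times\C^{m_0}\times\C^m\times\P^p(\X).
\]
For $\nu\in\P^p(\X)$, let $\nu^x$ be its marginal on $\C^d$ and $\nu^x_t$ the law of $x_t$ under $\nu^x$.

We describe filtrations by \emph{stopping}. For a continuous path $x$ and for $q\in\V$, put
\[
x\st t=x_{\cdot\wedge t},\qquad q\st t=1_{[0,t]}(s)\,q(ds,da)+1_{(t,T]}(s)\,ds\,\delta_{a_0}(da).
\]
Elements $y$ of $\X$ are stopped coordinatewise. For $\nu\in\P^p(\X)$, let $\nu\st t$ be the image of $\nu$ under $y\mapsto y\st t$. Elements of $\SC$ are stopped in their last three coordinates. For fixed $t$ all these maps are continuous; on $\V$ this is because no $q$ charges $\{t\}\times A$. They generate the natural filtrations used in \cite{CDL}. In particular, $\nu\mapsto\nu\st t$ generates the same $\sigma$-field as the maps $\nu\mapsto\nu(C)$, where $C\subset\X$ ranges over the events determined by time $t$.

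\subsection{The existence theorem}
Here is \cite[Definition 3.1]{CDL} in this notation.

\begin{definition}\label{def:solution}
Consider $(B,W,\mu,\Lambda,X)$ on a probability space with measure $P$ and a complete filtration $(\F_t)_{t\in[0,T]}$. Write
\begin{gather*}
Y=(W,\Lambda,X),\qquad S=(X_0,B,W,\mu),\\
\Gamma=\int_{[0,T]\times A}f(t,X_t,\mu^x_t,a)\Lambda(dt,da)+g(X_T,\mu^x_T).
\end{gather*}
This system is a \emph{weak MFG solution with weak control} if:
\begin{enumerate}
\item $B$ and $W$ are independent $(\F_t)$-Wiener processes in $\R^{m_0}$ and $\R^m$; $X$ is adapted and $X_0$ has law $\lambda$; $\mu$ takes values in $\P^p(\X)$ and $\mu\st t$ is $\F_t$-measurable for each $t$.
\item The three variables $X_0$, $W$, $(B,\mu)$ are independent.
\item $(\Lambda_t)$ is a progressive $\P(A)$-valued process with $\E|\Lambda|_p^p<\infty$. For each $t$, $\sigma(\Lambda_s:s\le t)$ and $S$ are conditionally independent given $S\st t$.
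\item $X$ solves
\begin{equation}\label{eq:state}
dX_t=\int_Ab(t,X_t,\mu^x_t,a)\Lambda_t(da)dt+\sigma(t,X_t,\mu^x_t)dW_t+\sigma_0(t,X_t,\mu^x_t)dB_t.
\end{equation}
\item $\E\Gamma$ is maximal among all systems, on any filtered space, which satisfy (1--4) and give $S$ the same law.
\item $\mu=P(Y\in\cdot\mid B,\mu)$ almost surely.
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:main}
Assumption A implies the existence of a weak MFG solution with weak control for which $\E\int_0^T\int_A|a|^{p'}\Lambda_t(da)dt<\infty$.
\end{theorem}

\subsection{Laws on the canonical space}
Let $\Omega=\C^{m_0}\times\P^p(\X)\times\X$, with coordinates $(B,\mu,Y)$, and define $S$ and $\Gamma$ on $\Omega$ as above. Let $\F_t=\sigma(B\st t,\mu\st t,Y\st t)$, completed under the law being considered. For $P\in\P(\Omega)$, let $\rho_P$ be the law of $S$, and put
\[
M(P)=\E^P\Bigl[|\Lambda|_{p'}^{p'}+\int\|x\|_T^{p'}\mu^x(dx)\Bigr].
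\]

\begin{definition}
Let $\LL$ be the set of $P\in\P(\Omega)$ with $M(P)<\infty$ under which:
\begin{enumerate}
\item[(L.1)] $(B,W)$ is an $(\F_t)$-Wiener process and \eqref{eq:state} holds.
\item[(L.2)] $X_0$ has law $\lambda$ and is independent of $(B,\mu)$.
\item[(L.3)] For each $t$, $W-W\st t$ is independent of $(B,\mu,Y\st t)$.
\end{enumerate}
Let $\LL_0$ be the set of $P\in\LL$ which also satisfy condition (6). Borrowing a term from \cite{CDL}, we call these \emph{pre-solutions}.
\end{definition}

Condition (L.3) stands in for the conditional independence in (3), and has the advantage of passing to weak limits. It plays the role of the hypothesis added in \cite{CDLe}. Note that (L.2) and (L.3), with $t=0$, imply (2).

\emph{Both $\LL$ and $\LL_0$ are convex.} Indeed, the Wiener property, (L.2) and (L.3) each say that a variable with a prescribed law is independent of another variable, and this is a linear constraint on $P$. Equation \eqref{eq:state} holds under a mixture because a stochastic integral under the mixture is a version of the integral under each component. Finally, (6) is the family of linear constraints
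\begin{equation}\label{eq:consistency}
\E^P[\psi(B,\mu)\phi(Y)]=\E^P\Bigl[\psi(B,\mu)\int\phi\,d\mu\Bigr],\qquad\psi,\phi\text{ bounded and Lipschitz}.
\end{equation}

We use the standard theory of Lipschitz equations with random coefficients \cite[Chapter V]{Pr} in the following form. Suppose $(S\st t,\Lambda\st t)$ is adapted to a filtration for which $(B,W)$ is a Wiener process. Then \eqref{eq:state} has a unique solution, the limit of the Picard iterates. It is adapted to the completed filtration of $(S\st t,\Lambda\st t)$, and for each $t$,
\begin{equation}\label{eq:unique}
\text{the law of }(S\st t,\Lambda\st t)\text{ determines the law of }(S\st t,Y\st t).
\end{equation}
In particular, an element of $\LL$ is determined by the law of $(S,\Lambda)$.

Call $\rho\in\P(\SC)$ an \emph{environment} if, under $\rho$, $(B,W)$ is a Wiener process for the filtration $\sigma(S\st t)$, $X_0$ has law $\lambda$, (2) holds, and $\E\int\|x\|_T^{p'}\mu^x(dx)<\infty$. Thus $\rho_P$ is an environment for every $P\in\LL$. Call a law of $(S,\Lambda)$ \emph{compatible} if, for each $t$, $\Lambda\st t$ and $S$ are conditionally independent given $S\st t$.

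\begin{lemma}\label{le:compatible}
\begin{enumerate}
\item[(i)] Let $Q\in\P(\SC\times\V)$ be compatible, with an environment as first marginal and $\E^Q|\Lambda|_{p'}^{p'}<\infty$. Then there is a unique $\RC(Q)\in\LL$ under which $(S,\Lambda)$ has law $Q$.
\item[(ii)] Under any pre-solution, the law of $(S,\Lambda)$ is compatible.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $H$ be a bounded function of $(S\st t,\Lambda\st t)$, so that $\E[H\mid S]=\E[H\mid S\st t]$. Let $U,V$ be bounded functions of $S$, with $U$ independent of $(V,S\st t)$. Then
\[
\E[HVU]=\E\bigl[\E[H\mid S\st t]\,V\bigr]\E[U]=\E[HV]\,\E[U].
\]
Take first $V=1$ and $U$ a function of the increments of $(B,W)$ after $t$. This shows that $(B,W)$ is a Wiener process for the filtration of $(S\st t,\Lambda\st t)$. Solving \eqref{eq:state} in that filtration gives (L.1). Taking next $V$ a function of $(B,\mu)$ and $U$ a function of $W-W\st t$ gives (L.3). The other requirements hold by hypothesis, and uniqueness is \eqref{eq:unique}.

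(ii) By (6), the conditional law of $Y\st t$ given $(B,\mu)$ is $\mu\st t$. Hence $Y\st t$ and $(B,\mu)$ are conditionally independent given $(B\st t,\mu\st t)$. For bounded functions $V$ of $(B,\mu)$ and $U$ of $W-W\st t$, this and (L.3) give
\[
\E[UV\mid\F_t]=\E[U]\,\E[V\mid\F_t]=\E[U]\,\E[V\mid B\st t,\mu\st t],
\]
which is a function of $S\st t$. The variables $U$, $V$ and $S\st t$ generate $\sigma(S)$. By the monotone class theorem, $\E[F\mid\F_t]=\E[F\mid S\st t]$ for every bounded function $F$ of $S$.
\end{proof}

The next two lemmas contain all the stochastic analysis we need. They are proved in Appendix \ref{ap:state}. Constants denoted by $C$ may change from line to line.

\begin{lemma}\label{le:moments}
Let $\gamma\in[p,p']$, and suppose (1) and (4) hold with a progressive $\Lambda$. Put $u(t)=\E\|X\|_t^\gamma$ and $v(t)=\E\int\|x\|_t^\gamma\mu^x(dx)$, and assume $v(T)<\infty$. Then, with $C$ depending only on $\gamma$ and the data,
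\[
u(T)\le C\bigl(1+\E|\Lambda|_\gamma^\gamma+v(T)\bigr).
\]
If $v\le u$ on $[0,T]$, the term $v(T)$ may be omitted.
\end{lemma}

Consequently the reward $J(P)=\E^P\Gamma$ is finite and affine on $\LL$.

\begin{lemma}\label{le:stable}
Let $P_n\in\LL$ satisfy $\sup_nM(P_n)<\infty$.
\begin{enumerate}
\item[(i)] The laws of $Y$ under $P_n$ are tight.
\item[(ii)] If $P_n\to P$ in $\P(\Omega)$, then $P\in\LL$ and $\limsup_nJ(P_n)\le J(P)$.
\item[(iii)] Suppose the laws of $(S,\Lambda)$ under $P_n$ converge to its law under some $P\in\LL$, and
\begin{equation}\label{eq:ui}
\lim_{R\to\infty}\sup_n\E^{P_n}\int_{\{|a|>R\}}|a|^{p'}\Lambda(dt,da)=0.
\end{equation}
Then $J(P_n)\to J(P)$.
\end{enumerate}
\end{lemma}

\section{Existence by separation}\label{se:existence}

\subsection{Rules and the plan of the proof}

\begin{definition}
A \emph{rule} is a continuous map $\kappa:\SC\to\P(\V_r)$, for some $r$, such that for each $t$ the law of $q\st t$ under $\kappa(s,dq)$ depends on $s$ only through $s\st t$.
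\end{definition}

The rules form a nonempty convex set. For an environment $\rho$ and a rule $\kappa$, the law $\rho\otimes\kappa=\rho(ds)\kappa(s,dq)$ is compatible. It depends continuously on $\rho$, since $s\mapsto\int\phi(s,q)\kappa(s,dq)$ is bounded and continuous whenever $\phi$ is. Define
\[
\rho\kappa=\RC(\rho\otimes\kappa),\qquad G(P,\kappa)=J(P)-J(\rho_P\kappa)\quad\text{for }P\in\LL_0.
\]
Because $\LL$ is convex and its elements are determined by the law of $(S,\Lambda)$, the law $\rho\kappa$ is affine in $\rho$ and in $\kappa$. Hence \emph{$G$ is affine in each argument}.

The theorem follows from three lemmas, whose proofs occupy Subsections \ref{subse:compact}--\ref{subse:dense}.

\begin{lemma}\label{le:compact}
For each rule $\kappa$ and each $\epsilon>0$, the set
\[
K(\kappa,\epsilon)=\{P\in\LL_0:G(P,\kappa)\ge-\epsilon\}
\]
is compact in $\P(\Omega)$.
\end{lemma}

\begin{lemma}\label{le:follow}
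For each rule $\kappa$ there is $P\in\LL_0$ with $P=\rho_P\kappa$, and hence $G(P,\kappa)=0$.
\end{lemma}

\begin{lemma}\label{le:dense}
If a system satisfies (1--4) and the law $\rho$ of $S$ is an environment, then $\E\Gamma\le\sup_\kappa J(\rho\kappa)$, the supremum being over all rules.
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}}
Fix rules $\kappa_1,\dots,\kappa_n$ and $\epsilon>0$. We claim that $\bigcap_iK(\kappa_i,\epsilon)\ne\emptyset$. The set
\[
\Xi=\bigl\{(G(P,\kappa_1),\dots,G(P,\kappa_n)):P\in\LL_0\bigr\}\subset\R^n
\]
is convex, and it is nonempty by Lemma \ref{le:follow}. If the claim fails, $\Xi$ is disjoint from $[-\epsilon,\infty)^n$. There is then $\theta\ne0$ with $\theta\cdot y\le\theta\cdot z$ for all $y\in\Xi$ and $z\in[-\epsilon,\infty)^n$. Letting $z_i\to\infty$ shows that $\theta_i\ge0$, so we may assume $\sum_i\theta_i=1$. Now $\kappa=\sum_i\theta_i\kappa_i$ is a rule, and the choice $z=(-\epsilon,\dots,-\epsilon)$ gives
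\[
G(P,\kappa)=\sum_i\theta_iG(P,\kappa_i)\le-\epsilon\qquad\text{for all }P\in\LL_0.
\]
This contradicts Lemma \ref{le:follow} and proves the claim.

The sets $K(\kappa,\epsilon)$ increase with $\epsilon$, so the whole family has the finite intersection property. By Lemma \ref{le:compact} they have a common point $P$. Thus $P$ is a pre-solution with $J(P)\ge J(\rho_P\kappa)$ for every rule $\kappa$. Under $P$, the canonical system satisfies (1), (2), (4), (6) and $\E|\Lambda|_{p'}^{p'}<\infty$ by the definition of $\LL_0$. It satisfies (3) by Lemma \ref{le:compatible}(ii), with the process $(\Lambda_t)$ of Subsection \ref{subse:relaxed}. It satisfies (5) by Lemma \ref{le:dense}. \qed

\begin{remark}
The argument mixes laws, so it may produce a random $\mu$ even when $\sigma_0=0$. It therefore does not replace the fixed point proofs that yield deterministic equilibria in the absence of common noise, such as the one in \cite{La}.
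\end{remark}

\subsection{Compactness}\label{subse:compact}
Lemmas \ref{le:compact} and \ref{le:follow} rely on the same compactness statement, in which the consistency condition may hold with a delay. For $h\in[0,T]$, define $\tau_h:\X\to\X$ coordinatewise by
\[
(\tau_hx)_t=x_{(t-h)^+}\ \text{ for paths},\qquad(\tau_hq)_t=\begin{cases}\delta_{a_0},&t\le h,\\ q_{t-h},&t>h.\end{cases}
\]
As $h\to0$, $\tau_h$ tends to the identity uniformly on compact sets. For paths this is equicontinuity. For controls, move $(t,a)$ to $(t+h,a)$ if $t\le T-h$, and to $(t+h-T,a_0)$ otherwise. This bounds the $p$-th power of the distance from $q$ to $\tau_hq$ by
\[
h^p+\frac1T\int_{\{t>T-h\}}(T+|a-a_0|)^pq(dt,da),
\]
and $|a|^p$ is uniformly integrable over any compact subset of $\V$.

\begin{lemma}\label{le:limit}
Let $h_n\in[0,T]$ tend to $0$, and let $P_n\in\LL$ satisfy
\[
\mu=P_n(\tau_{h_n}Y\in\cdot\mid B,\mu)\quad P_n\text{-a.s.},\qquad\sup_n\E^{P_n}|\Lambda|_{p'}^{p'}<\infty.
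\]
Then $\sup_nM(P_n)<\infty$, and a subsequence of $(P_n)$ converges to a pre-solution.
\end{lemma}

\begin{proof}
In Lemma \ref{le:moments}, with $\gamma=p'$, we have $v(t)=u((t-h_n)^+)\le u(t)$. Hence $\E^{P_n}\|X\|_T^{p'}$ and $M(P_n)$ are bounded. By Lemma \ref{le:stable}(i) the laws of $Y$ are tight. Writing $\ell$ for the metric of $\X$, we deduce that
\begin{equation}\label{eq:delay}
\E^{P_n}[1\wedge\ell(\tau_{h_n}Y,Y)]\to0.
\end{equation}
The laws $\E^{P_n}[\mu(\cdot)]$ of $\tau_{h_n}Y$ are therefore tight as well, and they have bounded moments of order $p'$. Choose compact sets $K_j\subset\X$ with $\sup_n\E^{P_n}\mu(K_j^c)\le4^{-j}$, fix $y_0\in\X$, and put
\[
F(\nu)=\int\ell(y,y_0)^{p'}\nu(dy)+\sum_{j\ge1}2^j\nu(K_j^c).
\]
The sets $\{F\le R\}$ are relatively compact in $\P^p(\X)$, and $\sup_n\E^{P_n}F(\mu)<\infty$. By Markov's inequality the laws of $\mu$ are tight. So $(P_n)$ is tight, and a subsequence converges to some $P$, which lies in $\LL$ by Lemma \ref{le:stable}(ii). Under $P_n$, the identity \eqref{eq:consistency} holds with $\phi(\tau_{h_n}Y)$ in place of $\phi(Y)$. By \eqref{eq:delay}, it holds as written under $P$.
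\end{proof}

\begin{proof}[Proof of Lemma \ref{le:compact}]
Let $P\in\LL_0$. The second assertion of Lemma \ref{le:moments} gives
\[
\E^P\int\|x\|_T^p\mu^x(dx)=\E^P\|X\|_T^p\le C(1+\E^P|\Lambda|_p^p).
\]
Under $\rho_P\kappa$ the control is bounded and $\mu$ has the same law as under $P$. The first assertion thus gives $\E^{\rho_P\kappa}\|X\|_T^p\le C_\kappa(1+\E^P|\Lambda|_p^p)$. By (A.4) and $p'>p$,
\[
G(P,\kappa)\le C'_\kappa(1+\E^P|\Lambda|_p^p)-c_3\E^P|\Lambda|_{p'}^{p'}\le C''_\kappa-\tfrac12c_3\E^P|\Lambda|_{p'}^{p'}.
\]
Lemma \ref{le:limit}, with $h_n=0$, therefore applies to any sequence $(P_n)$ in $K(\kappa,\epsilon)$. It shows that $M(P_n)$, and hence $M(\rho_{P_n}\kappa)$, is bounded, and that $P_n\to P\in\LL_0$ along a subsequence. Along it, $\rho_{P_n}\otimes\kappa\to\rho_P\otimes\kappa$. Lemma \ref{le:stable} gives $\limsup J(P_n)\le J(P)$ and $J(\rho_{P_n}\kappa)\to J(\rho_P\kappa)$. Hence $G(P,\kappa)\ge-\epsilon$.
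\end{proof}

\subsection{A population following one rule: proof of Lemma \ref{le:follow}}

\textit{First step: the delayed equation.}
Fix $n\ge1$ and $h=T/n$. Let $\M$ be the set of Borel maps $\nu:\C^{m_0}\to\P^p(\X)$, identified when equal Wiener-almost everywhere, such that $\nu(B)\st t$ is a.s. a function of $B\st t$ for each $t$ and $\E\int\|x\|_T^{p'}\nu(B)^x(dx)<\infty$. It contains the constant Dirac masses. For $\nu\in\M$, take $X_0$, $B$, $W$ independent with their prescribed laws, and set $\mu=\nu(B)$. This defines an environment $\rho^\nu$. Put
\[
P^\nu=\rho^\nu\kappa,\qquad\Phi(\nu)(B)=P^\nu(\tau_hY\in\cdot\mid B).
\]

Let $t\in[0,T]$ and $s=(t-h)^+$. Then $(\tau_hY)\st t$ is a function of $Y\st s$, and $B-B\st s$ is independent of $\F_s$. Hence $\Phi(\nu)(B)\st t$ is the image, under a fixed map, of
\begin{equation}\label{eq:past}
P^\nu(Y\st s\in\cdot\mid B\st s).
\end{equation}
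Together with Lemma \ref{le:moments}, this shows that $\Phi(\nu)\in\M$. By the definition of a rule, the law of $(S\st s,\Lambda\st s)$ under $P^\nu$ depends on $\nu$ only through $\nu\st s$. By \eqref{eq:unique}, so does \eqref{eq:past}. For $s=0$, \eqref{eq:past} does not depend on $\nu$ at all, since $Y\st0$ is a function of $X_0$.

By induction on $k=1,\dots,n$, it follows that $\Phi^k(\nu)\st{kh}$ does not depend on $\nu$. So $\Phi^n$ is constant, and its value $\nu_n$ satisfies $\Phi(\nu_n)=\Phi^{n+1}(\nu)=\Phi^n(\Phi(\nu))=\nu_n$.

\textit{Second step: removing the delay.}
Under $P_n=P^{\nu_n}$, the measure $\mu$ is a function of $B$, so $\mu=P_n(\tau_{T/n}Y\in\cdot\mid B,\mu)$. The controls lie in a fixed $\V_r$. By Lemma \ref{le:limit}, a subsequence converges to some $P\in\LL_0$. The law of $(S,\Lambda)$ under $P$ is the limit of $\rho_{P_n}\otimes\kappa$, which is $\rho_P\otimes\kappa$. Hence $P=\rho_P\kappa$. \qed

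\subsection{Sufficiency of rules: proof of Lemma \ref{le:dense}}\label{subse:dense}
Lemma \ref{le:moments} gives $\E\|X\|_T^p<\infty$. By (A.4), $\E\Gamma$ is then well defined, and it equals $-\infty$ unless $\E|\Lambda|_{p'}^{p'}<\infty$. So we assume this moment is finite.

The law $Q$ of $(S,\Lambda)$ is compatible by (3), because $\Lambda\st t$ is measurable for $\sigma(\Lambda_s:s\le t)$ up to null sets. (For a bounded measurable process $H$, Fubini's theorem shows that $\int_0^tH_sds$ lies in the closed span of $\{H_s:s\le t\}$ in $L^2$.) By \eqref{eq:unique}, the inequality to be proved is
\begin{equation}\label{eq:goal}
J(\RC(Q))\le\sup_\kappa J(\rho\kappa).
\end{equation}
By Lemma \ref{le:stable}(iii), it passes to the limit along compatible laws $Q_n\to Q$ which have first marginal $\rho$ and satisfy \eqref{eq:ui}. We use this three times. Note that a change of control preserves compatibility if, for each $t$, the new control stopped at $t$ is a function of $\Lambda\st t$.

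\textit{First step: bounded controls.}
Replace every action $a\notin A_r$ by $a_0$. The resulting controls converge to $\Lambda$ in $\V$ as $r\to\infty$. They satisfy \eqref{eq:ui}, since the replacement does not increase $|a|$. We may thus assume that $\Lambda\in\V_r$. From now on \eqref{eq:ui} is automatic.

\textit{Second step: finitely many controls.}
Let $t_k=kT/n$, and let $D$ be a finite $1/n$-net of the compact space $\P^p(A_r)$ containing $\delta_{a_0}$. For $e=(e_0,\dots,e_{n-1})\in D^n$, let $q(e)$ be the control equal to $e_k$ on $(t_k,t_{k+1}]$. Put $\alpha_0=\delta_{a_0}$. For $1\le k<n$, let $\alpha_k$ be the point of $D$ nearest to $\frac nT\Lambda((t_{k-1},t_k]\times\cdot)$, with ties broken in a fixed order. Then $(\alpha_0,\dots,\alpha_k)$ is a function of $\Lambda\st{t_k}$. The control $q(\alpha)$ is within $(T+1)/n$ of $\tau_{T/n}\Lambda$, so it converges to $\Lambda$. It suffices to prove \eqref{eq:goal} for the law of $(S,q(\alpha))$, with $n$ fixed.

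\textit{Third step: continuous probabilities.}
Write $e_{<k}=(e_0,\dots,e_{k-1})$. Let $\pi_k(s,e_{<k};\cdot)\in\P(D)$ be the conditional law of $\alpha_k$ given $S\st{t_k}=s$ and $\alpha_{<k}=e_{<k}$. By compatibility, $(\alpha_0,\dots,\alpha_k)$ and $S$ are conditionally independent given $S\st{t_k}$. Thus $\pi_k$ also gives the conditional law of $\alpha_k$ given $(S,\alpha_{<k})$, and
\[
P(\alpha=e\mid S)=\prod_{k=0}^{n-1}\pi_k(S\st{t_k},e_{<k};e_k).
\]
Each of the finitely many maps $s\mapsto\pi_k(s,e_{<k};\cdot)$ is Borel with values in a finite-dimensional simplex. It is therefore the limit, almost everywhere for the law of $S\st{t_k}$, of continuous maps $\pi^j_k$ into that simplex: approximate in $L^1$ by continuous maps, project onto the simplex, and pass to a subsequence. Define
\[
\kappa_j(s)=\sum_{e\in D^n}\Bigl(\prod_{k=0}^{n-1}\pi^j_k(s\st{t_k},e_{<k};e_k)\Bigr)\delta_{q(e)}.
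\]
This is continuous in $s$. For $t\in(t_k,t_{k+1}]$, the stopped control $q(e)\st t$ is a function of $(e_0,\dots,e_k)$, and summing out the later coordinates shows that its law depends only on $s\st{t_k}$. So $\kappa_j$ is a rule. By dominated convergence, $\rho\otimes\kappa_j$ tends to the law of $(S,q(\alpha))$. Since \eqref{eq:goal} is trivial for $\rho\otimes\kappa_j$, the lemma follows. \qed

\appendix

\section{Estimates and limits for the state equation}\label{ap:state}

Put $Z_t=1+\|X\|_t+(\int\|x\|_t^p\mu^x(dx))^{1/p}$. This process is nondecreasing, and it dominates $1+|X_t|+|\mu^x_t|_p$.

\begin{proof}[Proof of Lemma \ref{le:moments}]
We may assume $\E|\Lambda|_\gamma^\gamma<\infty$. By (A.3) and the inequalities of H\"older and Burkholder--Davis--Gundy,
\[
u(t)\le C\,\E\Bigl[|X_0|^\gamma+|\Lambda|_\gamma^\gamma+\Bigl(\int_0^tZ_s^2ds\Bigr)^{\gamma/2}\Bigr].
\]
As $Z$ is nondecreasing, $(\int_0^tZ_s^2ds)^{1/2}\le\epsilon Z_t+\epsilon^{-1}\int_0^tZ_sds$ for every $\epsilon>0$. Jensen's inequality gives $\E Z_s^\gamma\le C(1+u(s)+v(s))$. With $\epsilon$ small, we obtain
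\begin{equation}\label{eq:gronwall}
u(t)\le\tfrac14\bigl(u(t)+v(t)\bigr)+C\Bigl(1+\E|\Lambda|_\gamma^\gamma+\int_0^t(u(s)+v(s))ds\Bigr).
\end{equation}
The same inequality holds when $X$ is stopped at the first time that $|X_t|\ge R$, and then $u$ is finite. The lemmas of Gronwall and Fatou give the first assertion. In particular $u$ is finite. If $v\le u$, replace $v$ by $u$ in \eqref{eq:gronwall} and apply Gronwall's lemma again.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:stable}]
By Lemma \ref{le:moments}, $\sup_n\E^{P_n}[Z_T^{p'}+|\Lambda|_{p'}^{p'}]<\infty$.

\textit{First step: tightness.}
The law of $W$ is fixed, and the laws of $\Lambda$ are tight by Markov's inequality. For a stopping time $\zeta\le T$ and $h>0$, (A.3) gives
\[
\E^{P_n}|X_{(\zeta+h)\wedge T}-X_\zeta|\le C(h+h^{1/2})\E^{P_n}Z_T+Ch^{1-1/p'}\E^{P_n}|\Lambda|_{p'}.
\]
This tends to $0$ with $h$, uniformly in $n$ and $\zeta$. By Aldous' criterion \cite[Chapter 16]{Ka}, this property and the tightness of $\|X\|_T$ imply that the laws of $X$ are tight in $\C^d$. This proves (i).

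\textit{Second step: continuity of integrals against $\Lambda$.}
Let $\chi_R:A\to[0,1]$ be continuous, with compact support, and equal to $1$ on $A_R$. Let $\phi$ be $f$ or a coordinate of $1_{[0,t]}b$. Regard
\[
H(s,a)=\chi_R(a)\phi(s,X_s,\mu^x_s,a)
\]
as an element of $L^1([0,T];C_0(A))$. By (A.2) and dominated convergence, it depends continuously on the point of $\Omega$. The pairing $(H,q)\mapsto\int H\,dq$ is jointly continuous: it is $1$-Lipschitz in $H$, and it is continuous in $q$ when $H$ lies in the dense subspace $C([0,T];C_0(A))$. Hence $\int H\,d\Lambda$ is continuous on $\Omega$.

For the drift, removing $\chi_R$ changes the integral by at most $c_1\int_{\{|a|>R\}}(Z_T+|a|)d\Lambda$. This tends to $0$ as $R\to\infty$, uniformly on compact subsets of $\Omega$. Therefore
\[
N_t=X_t-X_0-\int_{[0,t]\times A}b(s,X_s,\mu^x_s,a)\Lambda(ds,da)
\]
is continuous on $\Omega$.

\textit{Third step: the limit lies in $\LL$.}
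Let $P_n\to P$. Then $M(P)<\infty$ by lower semicontinuity. The Wiener property, (L.2) and (L.3) concern the laws and the independence of continuous functions on $\Omega$, so they hold under $P$.

Write $\beta=(W,B)$ and $\Sigma_s=(\sigma,\sigma_0)(s,X_s,\mu^x_s)$, so that \eqref{eq:state} reads $N_t=\int_0^t\Sigma\,d\beta$. By dominated convergence, $\Sigma$ is a continuous map from $\Omega$ to $L^2([0,T])$. Divide $[0,T]$ into $k$ equal intervals. Let $\Pi_k$ replace a function, on each interval, by its mean over the preceding one, and by $0$ on the first. The operators $\Pi_k$ are contractions of $L^2$ and converge strongly to the identity, hence uniformly on compact sets. The family $\{P,P_1,P_2,\dots\}$ is tight, so $\|\Pi_k\Sigma-\Sigma\|_{L^2}\to0$ in probability, uniformly over this family. For each of its members $P'$ and each progressive $H$, stopping and It\^o's isometry give
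\[
P'\Bigl(\Bigl|\int_0^tH\,d\beta\Bigr|>\epsilon\Bigr)\le\eta\epsilon^{-2}+P'\bigl(\|H\|_{L^2}^2>\eta\bigr),\qquad\epsilon,\eta>0.
\]
Thus $I_k=\int_0^t\Pi_k\Sigma\,d\beta$ converges in probability to $\int_0^t\Sigma\,d\beta$, uniformly over the family. Each $I_k$ is a finite sum and is continuous on $\Omega$. Consequently
\[
\E^P[1\wedge|N_t-I_k|]=\lim_n\E^{P_n}[1\wedge|N_t-I_k|]\longrightarrow0\qquad\text{as }k\to\infty.
\]
So $N_t=\int_0^t\Sigma\,d\beta$ holds $P$-a.s. for each $t$. Both sides are continuous in $t$, and hence $P\in\LL$.

\textit{Fourth step: the reward.}
Let $\Gamma_R$ be $\Gamma$ with $\chi_Rf$ in place of $f$. It is continuous by the second step, and $|\Gamma_R|\le C_RZ_T^p$. Since $p'>p$, uniform integrability gives $\E^{P_n}\Gamma_R\to\E^P\Gamma_R$. By dominated convergence, $\E^P\Gamma_R\to J(P)$ as $R\to\infty$. For $|a|>R$ we have
\[
Z_T^p\le R^{p-p'}Z_T^p|a|^{p'-p}\le R^{p-p'}\bigl(Z_T^{p'}+|a|^{p'}\bigr).
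\]
Together with (A.4), this yields, for a constant $C$ independent of $n$ and $R$,
\[
-CR^{p-p'}-c_2\E^{P_n}\int_{\{|a|>R\}}|a|^{p'}d\Lambda\le J(P_n)-\E^{P_n}\Gamma_R\le CR^{p-p'}.
\]
Letting $n\to\infty$ and then $R\to\infty$ in the upper bound completes the proof of (ii).

Under the hypotheses of (iii), the sequence $(P_n)$ is tight by (i). Every limit point lies in $\LL$ by (ii), and so equals $P$ by \eqref{eq:unique}. Hence $P_n\to P$, and the two-sided bound and \eqref{eq:ui} give $J(P_n)\to J(P)$.
\end{proof}

\end{document}
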